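# Lyapunov spectra of random recurrent networks at the onset of chaos and at strong coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Large recurrent networks generate chaotic activity. Their Lyapunov spectrum measures how many degrees of freedom this activity uses and how fast it produces information. For the classical random rate network, the spectrum has been simulated and was recently reduced to mean-field equations that are solved numerically. Its shape at the upper edge and its critical amplitudes at the onset of chaos have remained open.

Here we express the spectrum as a maximization over one nonnegative function of frequency, and we analyze this problem in three regimes. For every coupling $g>1$, the density of exponents ends in a jump, whose height we determine. As $g\downarrow1$, the top of the spectrum converges to a scaling function given by an explicit variational problem. The entropy rate and attractor dimension per neuron behave as $c_H(g-1)^5$ and $c_D(g-1)^3$, with $0.081<c_H<0.089$ and $0.68<c_D<0.78$. This rules out the conjectured semicircle shape in the window that determines both quantities. As $g\to\infty$, the spectrum converges to a law of unbounded support, and entropy rate and dimension have positive finite limits.

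The results are proved for trajectories that obey the standard stationary mean-field theory, with network size sent to infinity before time. In the opposite order of limits, our values for entropy rate and dimension are upper bounds.

## Author Summary for Kids

Imagine a huge crowd of nerve cells, each listening to all the others. If they listen only a little, the crowd falls silent. If they listen harder, it chatters forever, and a tiny nudge changes the whole conversation.

We count the different nudges that grow. Just after the chatter starts there are very few, and we work out how quickly more appear. When the cells listen extremely hard, each one notices a nudge only at the instant it changes its mind. Those instants are enough to keep the crowd unpredictable.

## I. Introduction

Randomly connected rate units become chaotic when the coupling strength $g$ exceeds one. Sompolinsky, Crisanti and Sommers found this transition and obtained the largest Lyapunov exponent from a Schrödinger equation [1]. Engelken, Wolf and Abbott computed the full spectrum numerically [2]. They found extensive chaos and a point-symmetric spectrum. They conjectured a semicircle shape near onset, and observed that entropy rate and dimension decline at very large $g$.

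Clark [3] and Wang and Dai [4] recently derived self-consistent equations for the whole spectrum. In the chaotic phase these equations reproduce the known largest exponent analytically and are otherwise solved numerically. Wang and Dai note that their edge analysis does not determine the local density. They list the near-onset density and the critical amplitudes as open questions.

Here we determine these quantities, together with the strong-coupling limit. Our tool is a variational formula in which trial functions give lower bounds and convexity gives matching upper bounds.

## II. Model

With time measured in units of the single-unit time constant, the network is

$$\dot h_i=-h_i+g\sum_{j=1}^N W_{ij}\phi(h_j),\qquad \phi=\tanh, \tag{1}$$

where the $W_{ij}\sim\mathcal N(0,1/N)$ are independent and $g>1$. Removing self-couplings changes $W$ by a matrix of vanishing norm and affects nothing below. Perturbations obey

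$$\dot u=[-1+W\,\mathrm{diag}(d_i(t))]\,u,\qquad d_i=g\phi'(h_i). \tag{2}$$

The finite-time Lyapunov exponents $\lambda_i(T)$ are the logarithms of the singular values of the propagator of Eq. (2) on $[0,T]$, divided by $T$.

Dynamic mean-field theory [1,5] describes a typical unit by a centered stationary Gaussian process $h(t)$. Its covariance satisfies

$$\Delta-\Delta''=g^2\,\mathbb E[\phi(h(0))\phi(h(t))],\qquad \Delta(0)>0,\quad\Delta(\infty)=0. \tag{3}$$

Our only hypothesis, also made in [3,4], is that the network is in this state.

**Assumption (MF).** For every $T$, the empirical law of the $N$ paths $h_i|_{[0,T]}$ converges weakly, in probability, to the law of $h$. The initial condition may depend on $W$.

We write

$$d(t)=g\phi'(h(t)),\qquad m=\mathbb E\,d(t),\qquad C(t)=\mathbb E[d(0)d(t)],\qquad \mathcal H=-\partial_t^2+1-C(t).$$

For a distribution $\nu$ of exponents, let $n(\lambda)=\nu((\lambda,\infty))$ and

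$$\Psi(\lambda)=\int(x-\lambda)_+\,\nu(dx),\qquad H=\Psi(0),\qquad D=\inf_{\lambda<0}\frac{\Psi(\lambda)}{|\lambda|}. \tag{4}$$

The cumulative sum of the ordered exponents is the Legendre transform of $\Psi$. Hence $H$ is the sum of the positive exponents and $D$ is the Kaplan–Yorke dimension, both per neuron. As in [2], we call them the entropy rate and the attractor dimension.

## III. Variational formula for the Lyapunov spectrum

We use stationary random operators on functions of time. Their trace per unit time is $\mathcal TX=\mathbb E\,X(0,0)$, where $X(t,s)$ is the kernel. The gain $d$ acts by multiplication. A function $\rho(\omega)\ge0$ acts as a Fourier multiplier, that is, by convolution with its inverse transform $r(t)$. With $\int_\omega=\int d\omega/2\pi$, define

$$X_\rho=\rho^{1/2}d\,\rho^{1/2},\qquad \mathcal G(\rho)=\mathcal T\log(1+X_\rho^2),$$

$$V(a)=\sup_{\rho\ge0}\Big\{\mathcal G(\rho)-\int_\omega(a^2+\omega^2)\rho^2\Big\}. \tag{5}$$

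The supremum runs over $\rho$ for which the last integral is finite.

**Theorem 1.** Assume (MF). As $N\to\infty$ and then $T\to\infty$, the empirical law of the $\lambda_i(T)$ converges to a deterministic law $\nu_g$. This law is symmetric about $-1$, and

$$\Psi(\lambda)=\tfrac12V(1+\lambda)\qquad(\lambda>-1). \tag{6}$$

The proof is in Appendix C. As a check, a constant gain $d=g$ gives the maximizer $\rho^2=[(a^2+\omega^2)^{-1}-g^{-2}]_+$, and Eq. (6) returns the semicircle of radius $g$.

We write $H_g$ and $D_g$ for the quantities (4) of $\nu_g$. They also control the usual order of limits.

**Corollary.** Suppose (MF) holds for initial conditions drawn from ergodic invariant measures of the finite networks, and take $T\to\infty$ first. For every $\theta>0$, with probability tending to one, the Kolmogorov–Sinai entropy is at most $N(H_g+\theta)$ and the Kaplan–Yorke dimension is at most $N(D_g+\theta)$.

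To analyze Eq. (5), set $\psi(y)=y-\log(1+y)$ and $\Theta(\rho)=\mathcal T\psi(X_\rho^2)$. Since $\mathcal TX_\rho^2=\int C(t)|r(t)|^2dt$,

$$V(a)=\sup_{\rho\ge0}\big\{-\langle r,(\mathcal H+a^2-1)r\rangle-\Theta(\rho)\big\}. \tag{7}$$

The first term is the Schrödinger energy of [1]. The second is convex in $\rho$ and satisfies (Appendix B)

$$\int_\omega\psi(m^2\rho^2)\ \le\ \Theta(\rho)\ \le\ \frac{g^4}{2}\int_\omega\rho^4. \tag{8}$$

## IV. The density of exponents jumps at the edge

Let $E_0$ be the lowest eigenvalue of $\mathcal H$, and let $f_0\ge0$ be the Fourier transform of its normalized ground state. The mean-field largest exponent of [1] is $\lambda_{\max}=-1+\sqrt{1-E_0}>0$.

**Theorem 2.** For every $g>1$, the support of $\nu_g$ ends at $\lambda_{\max}$, and

$$\lim_{\lambda\uparrow\lambda_{\max}}\frac{n(\lambda)}{\lambda_{\max}-\lambda}=\frac{2(1+\lambda_{\max})^2}{\mathcal TX_{f_0}^4}\in(0,\infty). \tag{9}$$

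In particular $H_g>0$ and $D_g>0$.

The ordered exponents therefore leave $\lambda_{\max}$ linearly in their relative rank. A semicircle would give the power $2/3$. The difference arises because $\mathcal H$ has a bound state separated from the rest of its spectrum (Appendix D).

## V. Entropy rate and dimension near the onset of chaos

As $g\downarrow1$, both $g$ and $m$ tend to one, so the two bounds in Eq. (8) merge. The relevant frequency scale is

$$\kappa=\sqrt{1-m^2}=\frac{g-1}{\sqrt3}\,[1+O(g-1)].$$

Let $\mathcal H_0=-\partial_s^2+1-6\,\mathrm{sech}^2s$. For $f(k)\ge0$ with inverse Fourier transform $u(s)$, define the parameter-free scaling function

$$\Phi(\mu)=\max_{f\ge0}\Big\{-\langle u,(\mathcal H_0+\mu)u\rangle-\frac12\int_kf^4\Big\}. \tag{10}$$

The maximizer is unique. It solves $(\mathcal H_0+\mu)u+u*u*u=0$, where $*$ denotes convolution, and $\Phi'(\mu)=-\int u^2ds$.

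**Theorem 3.** For every real $\mu$, as $g\downarrow1$,

$$\kappa^{-5}\,\Psi(\kappa^2\mu/2)\to\tfrac12\Phi(\mu),\qquad \kappa^{-3}\,n(\kappa^2\mu/2)\to-\Phi'(\mu). \tag{11}$$

Consequently $H_g\sim c_H(g-1)^5$ and $D_g\sim c_D(g-1)^3$, where

$$c_H=\frac{\Phi(0)}{18\sqrt3}\in(0.081,\,0.089),\qquad c_D=\frac1{3\sqrt3}\min_{\mu<0}\frac{\Phi(\mu)}{|\mu|}\in(0.68,\,0.78). \tag{12}$$

The scaling function vanishes for $\mu\ge3$, and

$$\Phi(\mu)\sim\frac{5(3-\mu)^2}{4(15-\pi^2)}\quad(\mu\uparrow3),\qquad \Phi(\mu)\sim\frac{4|\mu|^{5/2}}{15\pi}\quad(\mu\to-\infty). \tag{13}$$

The proof is in Appendix E. Equation (13) describes a crossover from the jump of Theorem 2 to the square-root density of a semicircle. It takes place in a window of width of order $(g-1)^2$, which contains all positive exponents.

The conjecture of [2] is a semicircle ending at $\lambda_{\max}$. In the present variables it reads $\Phi=\frac4{15\pi}(3-\mu)_+^{5/2}$. It has the correct powers of $g-1$, but the wrong shape and amplitudes:

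| | Semicircle conjecture | Theorem 3 |
|---|---|---|
| $H_g/(g-1)^5$ | $0.042$ | between $0.081$ and $0.089$ |
| $D_g/(g-1)^3$ | $0.457$ | between $0.68$ and $0.78$ |
| Density at the edge | zero | positive |

## VI. Entropy rate and dimension have positive limits for strong coupling

For large $g$, a unit transmits perturbations only while its input crosses zero. The process $h/g$ converges to a Gaussian process $y$ with covariance $q_\infty c(t)$, where [5]

$$q_\infty=2-\frac4\pi,\qquad c-c''=\frac{2}{\pi q_\infty}\arcsin c,\qquad c(0)=1,\quad c(\infty)=0.$$

The gain becomes a train of kicks,

$$\xi=\sum_{t_k:\,y(t_k)=0}\frac{2}{|y'(t_k)|}\,\delta_{t_k}. \tag{14}$$

**Theorem 4.** As $g\to\infty$, $\nu_g$ converges to a law $\nu_\infty$, symmetric about $-1$, given by Eqs. (5) and (6) with $\xi$ in place of $d$. Its support is unbounded. Moreover $H_g\to H_\infty$ and $D_g\to D_\infty$, and both limits are positive and finite.

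The proof is in Appendix F. Thus the decline seen in [2] cannot continue to zero in the continuous-time, large-$N$ model.

## VII. Discussion

### A. Summary

We reduced the Lyapunov spectrum to a maximization over one function of frequency. From it we obtained the edge density at every coupling, the scaling function and critical amplitudes at onset, and the limit of infinite coupling.

### B. Relation to previous work

The operator $\mathcal H$, its near-onset form $\mathcal H_0$ and the large-$g$ covariance are from [1,5]. The time-reversal argument for point symmetry follows the idea of [2].

The link between Lyapunov exponents and Fuglede–Kadison determinants is due to Deninger [6] and is used in [3,4]. Up to the choice of discretization, our Eq. (C2) is the two-kernel equation of those papers. We do not claim it as new. We add its variational form, a proof in the stated order of limits, and Theorems 2–4.

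Asymptotic freeness between weights and the gains they generate was proved for finite computations by Yang [7]. The participation-ratio dimension also vanishes cubically at onset [8], so it shares its critical exponent with $D_g$.

### C. Outlook

Three questions remain open here. We assume (MF) and do not prove that the network relaxes to this state. When time is sent to infinity first, we have upper bounds only. Finally, Theorem 4 does not decide whether $H_g$ and $D_g$ pass through a maximum before reaching their limits.

## Appendix: Overview

Appendix A treats the mean-field covariance and Appendix B the functional (5). Appendices C–F prove Theorems 1–4.

We use the following standard facts about traces on von Neumann algebras [9]. For $X\ge0$ and $\chi(0)=0$, the trace $\mathcal T\chi(X)$ is increasing in $X$ if $\chi$ is increasing. If $\chi$ is convex, it is convex in $X$ and does not increase under a trace-preserving conditional expectation. The operators $ZZ^*$ and $Z^*Z$ have the same spectral distribution away from zero. For a finite trace, the Fuglede–Kadison determinant $\det X=\exp\operatorname{tr}\log|X|$ is multiplicative.

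## Appendix A: Mean-field autocorrelation

Let $\sigma^2=\Delta(0)$, $c=\Delta/\sigma^2$ and $q=\sigma^2/g^2$, and let $z$ be a standard Gaussian. The normalized Hermite coefficients of $\phi(\sigma z)$ are $b_n=\sigma^n\mathbb E\phi^{(n)}(\sigma z)/\sqrt{n!}$. They vanish for even $n$. With $C_\phi(c)=\sum b_n^2c^n$, Eq. (3) becomes $c-c''=C_\phi(c)/q$.

Put $w_n=2b_n^2/[(n+1)q]$. Multiply the equation by $c'$ and integrate from infinity. The condition $c'(0)=0$ gives $\sum w_n=1$, and

$$c'^2=c^2\sum_{n\ge3}w_n(1-c^{n-1}),\qquad C(t)=\frac{C_\phi'(c)}q=\sum_n\frac{n(n+1)}2w_nc^{n-1},\qquad m^2=w_1. \tag{A1}$$

Hence $\kappa^2=\sum_{n\ge3}w_n>0$, and $c$ decreases from one to zero on $t>0$. Set $\tilde\kappa^2=\sum\frac{n-1}2w_n$. From $1-c^2\le1-c^{n-1}\le\frac{n-1}2(1-c^2)$ we obtain

$$\mathrm{sech}\,\tilde\kappa t\le c(t)\le\mathrm{sech}\,\kappa t. \tag{A2}$$

Since $q=\sum2b_n^2/(n+1)$,

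$$[\mathbb E\phi'(\sigma z)]^2\le g^{-2}\le\sigma^{-2}\,\mathbb E\phi(\sigma z)^2 .$$

Thus $\sigma\to0$ as $g\downarrow1$, and $\sigma\to\infty$ as $g\to\infty$.

For small $\sigma$, we have $b_1=\sigma-\sigma^3+O(\sigma^5)$ and $b_3^2=\frac23\sigma^6+O(\sigma^8)$. The sum $\sum_{n\ge5}n^2b_n^2$ is bounded by a multiple of $\sigma^{10}\mathbb E\phi^{(5)}(\sigma z)^2$. Therefore

$$g=1+\sigma^2+O(\sigma^4),\qquad w_3=\tfrac13\sigma^4+O(\sigma^6),\qquad\sum_{n\ge5}n^2w_n=O(\sigma^8).$$

This gives the expansion of $\kappa$ in Sec. V and $\tilde\kappa/\kappa=1+O(\sigma^4)$. By Eqs. (A1) and (A2), uniformly in $s$,

$$1-C(s/\kappa)=\kappa^2\,[\,1-6\,\mathrm{sech}^2s+O(\sigma^4)\,]. \tag{A3}$$

## Appendix B: Properties of the variational problem

**Proof of Eq. (8).** The function $\psi(x^2)$ is convex on $x\ge0$, because its derivative $2x^3/(1+x^2)$ increases. The operator $X_\rho$ has the spectral distribution of $d^{1/2}\rho\,d^{1/2}$, which is linear in $\rho$. Hence $\Theta$ is convex. The ensemble average $\mathbb E$ is the conditional expectation onto multipliers, and $\mathbb EX_\rho=m\rho$. This gives the lower bound. The upper bound follows from $X_\rho\le g\rho$ and $\psi(y)\le y^2/2$. ∎

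Now replace $d(t)\,dt$ by any stationary random measure $\xi$ of finite intensity $m$. Then $X_\rho$ is the operator with quadratic form $u\mapsto\int|\rho^{1/2}u|^2d\xi$, and $\mathcal TX_\rho=m\int_\omega\rho$. Write $V_\xi[K]$ for the supremum (5) with weight $K(\omega)$ in place of $a^2+\omega^2$.

**Lemma.** Let $\xi_j$ and $\xi$ be jointly stationary, with $\mathbb E|\int\chi\,d(\xi_j-\xi)|\to0$ for every continuous $\chi$ of compact support. Let $K_j\to K$ locally uniformly, with $K_j\ge\mathrm{const}\,(1+\omega^2)$ for a fixed positive constant and the value $+\infty$ allowed. Then $V_{\xi_j}[K_j]\to V_\xi[K]$.

*Proof.* Both $\log(1+x^2)$ and $x-\log(1+x^2)$ increase on $x\ge0$. Using $X\le X'+(X-X')_+$, we see that $\mathcal T\log(1+X^2)$ is 1-Lipschitz in the norm $\|X\|_1=\mathcal T|X|$. The operator with kernel $r(t-s)$ on $L^2(\xi)$ has the nonzero spectral distribution of $X_\rho$ and increases with $\rho$. Thus

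$$0\le\mathcal G(\rho)-\mathcal G(\rho')\le m\int_\omega(\rho-\rho')\qquad(0\le\rho'\le\rho). \tag{B1}$$

Taking $\rho'=0$ and applying Cauchy–Schwarz shows that only $\rho$ of uniformly bounded cost $\int_\omega K_j\rho^2$ matter. Let $\Pi=\mathbf 1_{|\omega|\le M}$. Replacing such a $\rho$ by $\min(\rho,M)\Pi$ lowers the cost and changes $\mathcal G$ by $O(M^{-1/2})$. It therefore suffices to prove $\|\Pi(\xi_j-\xi)\Pi\|_1\to0$ at fixed $M$.

Translating $\xi$ by $s$ conjugates $\Pi\xi\Pi$ by $e^{-i\omega s}$. This changes it by at most $2M|s|\cdot mM/\pi$ in $\|\cdot\|_1$. We may thus convolve $\xi$ and $\xi_j$ with a narrow continuous bump $\chi$, at an error that is small uniformly in $j$. After this convolution, the norm of the difference is at most $(M/\pi)\,\mathbb E|(\xi_j-\xi)*\chi(0)|$, which tends to zero. ∎

Maximizing $m\rho-(a^2+\omega^2)\rho^2$ pointwise also gives

$$V(a)\le m^2/(8a). \tag{B2}$$

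## Appendix C: Derivation of the variational formula

### 1. Large-network limit

Let $\mathsf W$ be a standard circular element, free from the process $d$, in an algebra with normalized trace $\operatorname{tr}$. Voiculescu's theorem [10] states that $W$ and bounded deterministic diagonal matrices are asymptotically free, with $W$ converging to $\mathsf W$. The error in each expected mixed moment vanishes uniformly in the diagonal matrices.

The conclusion extends to diagonal matrices that depend on $W$. On the event $\|W\|\le3$, whose complement is exponentially unlikely, a normalized mixed moment is $O(N^{-1/2})$-Lipschitz in the Frobenius norm of $W$. By Gaussian concentration, a deviation of fixed size on this event has probability at most $e^{-\mathrm{const}\,N^2}$. A net of fixed mesh for finitely many bounded diagonal matrices has $e^{O(N)}$ points. A union bound makes the convergence simultaneous over all of them.

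Apply this to the Euler products for Eq. (2) with step $\delta$. In the normalized Hilbert–Schmidt norm, their error is controlled by $\delta$ and the mean-square increments of the $d_i$ over one step. By (MF), it vanishes as $N\to\infty$ and then $\delta\to0$. The propagator and its inverse are bounded at fixed $T$. Hence

$$\frac1N\sum_i(\lambda_i(T)-\lambda)_+\to\Psi_T(\lambda):=\frac1T\operatorname{tr}\log^+|e^{-\lambda T}U(T)|$$

in probability, where $\dot U=(-1+\mathsf Wd)U$ and $U(0)=1$.

The inverse of $e^TU(T)$ is the propagator generated by $-\mathsf Wd(T-t)$. The pair $(-\mathsf W,d(T-\cdot))$ has the same distribution as $(\mathsf W,d)$, because a stationary scalar Gaussian process is reversible. So at every $T$ the limiting law of the exponents is symmetric about $-1$. It is supported in $[-1-2g,-1+2g]$. It remains to find the limit of $\Psi_T(\lambda)$ for $a=1+\lambda>0$.

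### 2. Reduction to a determinant

Let $T=n\delta\ge1$ with $\delta$ small, and put

$$B_k=1-a\delta+\delta\,\mathsf Wd(k\delta),\qquad Y_k=B_{k-1}\cdots B_0,\qquad Y_0=1.$$

Then $\Psi_{T,\delta}=T^{-1}\operatorname{tr}\log^+|Y_n|$ tends to $\Psi_T(\lambda)$ as $\delta\to0$.

Adjoin the time shift $(Su)_k=u_{k+1}$, which commutes with $\mathsf W$. In this subsection and the next, $\mathcal T$ is $\delta^{-1}$ times the normalized trace of the resulting crossed-product algebra. Define

$$L=\frac{S-B}\delta=A-\mathsf Wd,\qquad A=\frac{S-1}\delta+a,\qquad F(\eta)=\mathcal T\log[\delta^2(LL^*+\eta^2)].$$

The multiplier $K=|A|^2=a^2+(1-a\delta)(2-2\cos\omega\delta)/\delta^2$ satisfies $\mathcal T\log(\delta^2K)=0$, by Jensen's formula. We claim that

$$\frac{F(0^+)}2-\frac{\log2}T\ \le\ \Psi_{T,\delta}\ \le\ \frac{T+\delta}{2T}F(\eta)+\frac{M_\eta}T, \tag{C1}$$

with $M_\eta$ independent of $T$ and $\delta$.

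*Lower bound.* Put $Z=S^{-1}B$, so that $F(0^+)=2\delta^{-1}\log\det(1-Z)$. Multiplying $S$ by a phase is a trace-preserving automorphism. Factoring $1-Z^n$ over the $n$th roots of unity therefore gives $\det(1-Z)^n=\det(1-Z^n)$. Now use $|1-Z^n|^2\le2(1+|Z^n|^2)$ and the fact that $|Z^n|$ is distributed as $|Y_n|$.

*Upper bound.* The operator $\Gamma=\delta^2(LL^*+\eta^2)$ is tridiagonal in time. Let $\Gamma_n$ be its block on sites $0,\dots,n-1$. The corresponding rows of $S-B$ consist of one column followed by a unit lower-triangular matrix. Multiplying by the inverse of that matrix turns the column into $-(Y_1,\dots,Y_n)^\top$. Hence

$$\log\det\Gamma_n\ge\operatorname{tr}\log\sum_{k=0}^nY_k^*Y_k\ge2T\,\Psi_{T,\delta}+\log(\mathrm{const}/\delta).$$

For the second inequality, $Y_k^*Y_k$ is at least a constant for $k\le1/\delta$, and at least a constant times $Y_n^*Y_n$ for $k\ge n-1/\delta$.

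Next regard $\Gamma$ as an $(n+1)\times(n+1)$ matrix over the algebra with shift $S^{n+1}$. Its leading block is $\Gamma_n$. The inverse of the Schur complement is the last diagonal entry of $\Gamma^{-1}$, whose normalized trace is $\delta\,\mathcal T\Gamma^{-1}$. Jensen's inequality gives

$$(T+\delta)F(\eta)\ge\log\det\Gamma_n-\log(\delta\,\mathcal T\Gamma^{-1}).$$

Since $LL^*\ge K/2-4g^2$, the operator $LL^*+\eta^2$ dominates a positive $\eta$-dependent multiple of $K$. Thus $\delta\,\mathcal T\Gamma^{-1}\le\mathrm{const}_\eta/\delta$. The two terms $\log\delta$ cancel, which proves Eq. (C1).

### 3. Evaluation of the determinant

We use the Dyson equation [10,11]. It states that if $\mathsf s$ is semicircular over a subalgebra with covariance map $\Sigma$, and $b$ is an element of that subalgebra with $\operatorname{Im}b>0$, then the conditional expectation $G$ of $(b-\mathsf s)^{-1}$ satisfies $G^{-1}=b-\Sigma(G)$.

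Over the algebra generated by $d$ and $S$, the element $\mathsf W$ is circular with covariance map $\mathbb E$. Let $G_1$ and $G_2$ be the conditional expectations onto this algebra of $\eta(LL^*+\eta^2)^{-1}$ and $\eta(L^*L+\eta^2)^{-1}$. Applied to the Hermitization of $L$, the Dyson equation gives

$$\begin{aligned}
G_1&=[P+A(\eta+dQd)^{-1}A^*]^{-1},& G_2&=[K/P+\eta+dQd]^{-1},\\
P&=\eta+\mathbb E[dG_2d],& Q&=\mathbb EG_1 .
\end{aligned}\tag{C2}$$

The multipliers $P$ and $Q$ are bounded above and away from zero. Put $R=P/K$ and

$$\mathcal F(R,Q)=\mathcal T\log[1+R^{1/2}(\eta+dQd)R^{1/2}]-\mathcal T(KRQ)+\eta\,\mathcal TQ .$$

Its gradients are

$$\partial_Q\mathcal F=\mathbb E[dG_2d]-KR+\eta,\qquad \partial_R\mathcal F=R^{-1}-R^{-2}\,\mathbb EG_2-KQ .$$

Both vanish at the solution of Eq. (C2), the second by the identity $G_1=P^{-1}-P^{-1}AG_2A^*P^{-1}$. Along the solution, therefore, $d\mathcal F/d\eta=\mathcal T(G_1+G_2)=F'(\eta)$. As $\eta\to\infty$, both $\mathcal F$ and $F$ equal $\mathcal T\log(\delta^2\eta^2)+o(1)$. So $F(\eta)=\mathcal F(R,Q)$.

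The logarithmic term of $\mathcal F$ has three properties.

1. It is concave in $R$, because it equals $\mathcal T\log(1+E^{1/2}RE^{1/2})$ with $E=\eta+dQd$.
2. At $\eta=0$ it is symmetric in $R$ and $Q$.
3. For $\eta\ge0$ it is convex in $s$ along $(Re^{sv},Qe^{-sv})$, for any bounded real multiplier $v$.

To prove property 3, write the term as a linear function of $s$ plus $\mathcal T\log Z$, now with $Z=R^{-1}e^{-sv}+\eta+dQe^{-sv}d$. Each summand of $Z$ contributes a positive matrix to $\left(\begin{smallmatrix}Z&Z'\\Z'&Z''\end{smallmatrix}\right)$. Hence $Z''\ge Z'Z^{-1}Z'$, and $(\mathcal T\log Z)''=\mathcal T[Z^{-1}(Z''-Z'Z^{-1}Z')]\ge0$.

Let $\mathcal G_\delta$ and $V_\delta[K]$ be the lattice versions of $\mathcal G$ and of the supremum (5).

*Lower bound on $F$.* Take any $\rho$ bounded above and away from zero; such $\rho$ suffice for the supremum. By stationarity and property 1, $F(\eta)\ge\mathcal F(\rho^2/Q,Q)$. Drop the nonnegative contributions of $\eta$. The point $(\rho,\rho)$ is the midpoint of a curve of the type in property 3 joining $(\rho^2/Q,Q)$ to $(Q,\rho^2/Q)$. Properties 2 and 3 give $F(\eta)\ge\mathcal G_\delta(\rho)-\mathcal T(K\rho^2)$.

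*Upper bound on $F$.* Along a curve of the same type through $(R,Q)$, the whole function $\mathcal F$ is convex, and it is stationary at $(R,Q)$. With $\rho=\sqrt{RQ}$, this gives

$$F(\eta)\le\mathcal F(\rho,\rho)\le\mathcal G_\delta(\rho)+2\eta\,\mathcal T\rho-\mathcal T(K\rho^2).$$

Using $2\eta\rho\le\theta K\rho^2+\eta^2/(\theta K)$, we conclude that for $0<\theta<1$

$$V_\delta[K]\le F(\eta)\le V_\delta[(1-\theta)K]+\frac{\eta^2}\theta\,\mathcal TK^{-1}. \tag{C3}$$

### 4. Continuous-time limit

By the sampling theorem, $V_\delta[K]$ is the supremum of Appendix B for the measure $\delta\sum_kd(t_k)\delta_{t_k}$, with weight $+\infty$ outside $|\omega|\le\pi/\delta$. Here $t_k$ is a grid of spacing $\delta$ with a uniform random offset. Since $d$ is bounded and continuous, the Lemma applies as $\delta\to0$.

Combine Eqs. (C1) and (C3). Take $\delta\to0$, then $T\to\infty$, then $\eta\to0$, and finally $\theta\to0$, using the Lemma again in the last step. This gives $\Psi_T(\lambda)\to V(a)/2$. Together with symmetry and the common compact support, this proves Theorem 1. ∎

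**Proof of the Corollary.** Logarithmic volume growth is subadditive. Hence $\sum_i(\lambda_i-\lambda)_+$ is at most the invariant average of $\sum_i(\lambda_i(T)-\lambda)_+$, for every $T$. On $\|W\|\le3$, the latter sum divided by $N$ is bounded, and it converges in probability to $\Psi_T(\lambda)$. Choose $T$ large. Then use Eq. (4) and Ruelle's inequality [12], which bounds the entropy by the sum of the positive exponents. ∎

## Appendix D: The edge of the spectrum

Differentiating the equation for $c$ gives $\mathcal Hc'=0$. Since $c'$ changes sign, $E_0<0$, as in [1]. The essential spectrum starts at $\kappa^2>0$. So $E_0$ is simple, is followed by a gap $\gamma>0$, and has an exponentially decaying eigenfunction. In particular $f_0$ is bounded. Since $C$ has a nonnegative spectral measure, replacing a Fourier transform by its modulus cannot raise the energy. We may therefore take $f_0\ge0$.

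Put $e=1-E_0-a^2$ and $I=\mathcal TX_{f_0}^4\in(0,\infty)$. If $e\le0$, Eq. (7) gives $V=0$. If $e>0$, the trial function $\rho=sf_0$ with $s^2=e/I$ gives $V\ge e^2/(2I)$.

For the converse, let $e>0$ be small. Take any $\rho$ at which the functional in Eq. (7) is positive, and write $\rho=sf_0+\rho_\perp$, orthogonally in $L^2(d\omega/2\pi)$. The functional is at most

$$es^2-(\gamma-e)\|\rho_\perp\|^2-\Theta(\rho). \tag{D1}$$

Thus $\|\rho_\perp\|^2=O(es^2)$ and $\Theta(\rho)\le es^2$. On a fixed bounded interval where $f_0$ has positive mean, the mean of $\rho$ is then at least a constant times $s$. Equation (8) and Jensen's inequality give $\psi(\mathrm{const}\,s^2)/s^2=O(e)$. Since $\psi(y)/y$ is increasing and behaves as $y/2$ near zero, $s^2=O(e)$.

The derivative of $\psi(x^2)$ is at most $2x^3$. Convexity of $\Theta$ and Cauchy–Schwarz therefore give

$$\Theta(\rho)\ge\Theta(sf_0)-2gs^3(\mathcal TX_{f_0}^6)^{1/2}\|\rho_\perp\|,\qquad\Theta(sf_0)=\tfrac12Is^4+O(s^6).$$

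Maximizing Eq. (D1) over $\|\rho_\perp\|$ and $s$ yields $V=e^2/(2I)+O(e^3)$. Hence

$$\Psi(\lambda)\sim(1+\lambda_{\max})^2(\lambda_{\max}-\lambda)^2/I .$$

Since $\Psi$ is convex, this asymptotic relation may be differentiated, which gives Eq. (9). Finally $\Psi(0)>0$, and $\Psi(\lambda)\ge\max\{\Psi(0),|\lambda|-1\}$ for $\lambda<0$. So $H_g$ and $D_g$ are positive. ∎

## Appendix E: The scaling limit at onset

### 1. The scaling function

Write $v=f^2$ and $\mathcal Q_\mu(v)=-\langle u,(\mathcal H_0+\mu)u\rangle$. The Fourier transform of $\mathrm{sech}^2s$ is $\pi k/\sinh(\pi k/2)>0$. Therefore $\mathcal Q_\mu$ is a linear term plus an integral of $\sqrt{v(k)v(k')}$ against a positive kernel. It is concave and homogeneous of degree one.

The potential is bounded, so $\int_k(k^2f^2+f^4)$ stays bounded along a maximizing sequence for Eq. (10). The term $-\frac12\int_kv^2$ is strongly concave, so the $v$'s form a Cauchy sequence in $L^2$. Then $f$ converges in $L^4$, and hence in $L^2$. Lower semicontinuity of the kinetic term gives a maximizer $f_\mu$, which is unique by strict concavity.

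The same argument shows that $f_\mu$ is continuous in $\mu$ with values in $L^2$. Hence the convex function $\Phi$ is differentiable, with $\Phi'=-\int_kf_\mu^2$. The Euler–Lagrange equation equates $f_\mu^3+(k^2+1+\mu)f_\mu$ to a convolution of two $L^2$ functions. So $f_\mu$ is bounded.

Vary the overall size of $f_\mu^2$, and also vary it to $f_\mu^2+tv$, using superadditivity of $\mathcal Q_\mu$. This gives

$$\Phi(\mu)=\frac12\int_kf_\mu^4,\qquad\mathcal Q_\mu(v)\le\int_kf_\mu^2\,v\quad\text{for all }v\ge0. \tag{E1}$$

### 2. Convergence

Set $a=1+\kappa^2\mu/2$ and $\rho(\omega)=\kappa f(\omega/\kappa)$, and fix $\theta>0$. For $g$ close to one, Eq. (A3) places the quadratic term of Eq. (7) between $\kappa^5\mathcal Q_{\mu+\theta}(f^2)$ and $\kappa^5\mathcal Q_{\mu-\theta}(f^2)$. The upper bound in Eq. (8) then gives

$$V(a)\ge g^{-4}\kappa^5\,\Phi(\mu+\theta).$$

For the reverse inequality, put $z(\omega)=\kappa^2f_{\mu-\theta}(\omega/\kappa)^2/m^2$, which is uniformly $O(\kappa^2)$. By Eq. (E1), the quadratic term is at most $\int_\omega z\,m^2\rho^2$. For $0\le z<1$,

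$$\sup_{y\ge0}\,[zy-\psi(y)]=-z-\log(1-z)=\tfrac12z^2\,[1+O(z)].$$

The lower bound in Eq. (8) therefore gives

$$V(a)\le[1+o(1)]\,\kappa^5\,\Phi(\mu-\theta).$$

Letting $\theta\to0$ proves the first limit in Eq. (11). The second follows because the derivatives of convex functions converge wherever their limit is differentiable.

The bounds below show that $\Phi(\mu)/|\mu|$ diverges both as $\mu\uparrow0$ and as $\mu\to-\infty$. The sublevel sets of $\Psi(\lambda)/|\lambda|$ on $\lambda<0$ are intervals, by convexity. Its minimizers thus stay in a compact range of negative $\mu$, where the convergence is uniform. This proves the formulas in Eq. (12).

### 3. Explicit bounds

For $p>2$, the positive eigenfunction $\mathrm{sech}^ps$ shows that $p(p+1)\,\mathrm{sech}^2s\le p^2-\partial_s^2$. Insert this in Eq. (10) and maximize pointwise in $k$:

$$\Phi(\mu)\le\frac12\int_k(\alpha-\beta k^2)_+^2=\frac{4\,\alpha_+^{5/2}}{15\pi\sqrt\beta},\qquad\alpha=\frac{6p}{p+1}-1-\mu,\quad\beta=1-\frac6{p(p+1)}. \tag{E2}$$

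Taking $p=3$ gives $\Phi(0)\le49\sqrt7/(15\pi)<2.752$. Taking $p=4$ and $\mu=-38/15$ gives $\min_{\mu<0}\Phi/|\mu|<4.043$.

For a lower bound, take $u$ proportional to $\mathrm{sech}^3s$, whose transform is $f=\frac\pi2(1+k^2)\,\mathrm{sech}(\pi k/2)$. Then

$$\int u^2=\frac{16}{15},\qquad\frac{\langle u,\mathcal H_0u\rangle}{\int u^2}=\frac97+1-\frac{36}7=-\frac{20}7 .$$

The moments needed for $\int_kf^4$ follow from the Taylor expansion of

$$\int\mathrm{sech}^4(\pi k/2)\,e^{iyk}dk=\frac8{3\pi}\Big(1+\frac{y^2}{\pi^2}\Big)\frac y{\sinh y}.$$

They give $\int_kf^4=512\pi^2/315-128/9$. Hence $I_3:=\int_kf^4/(\int u^2)^2=10\pi^2/7-25/2$. Optimizing the amplitude,

$$\Phi(\mu)\ge\frac{(20/7-\mu)_+^2}{2I_3}. \tag{E3}$$

Thus $\Phi(0)>2.551$ and $\min_{\mu<0}\Phi/|\mu|\ge40/(7I_3)>3.572$. These four estimates give the intervals in Eq. (12).

Finally, $0\le6\,\mathrm{sech}^2s\le6$ places $\Phi$ between $\frac4{15\pi}(-1-\mu)_+^{5/2}$ and $\frac4{15\pi}(5-\mu)_+^{5/2}$. This proves the second relation in Eq. (13).

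The ground state of $\mathcal H_0$ is $\mathrm{sech}^2s$, with energy $-3$. The argument of Appendix D, with $\Theta=\frac12\int_kf^4$, gives $\Phi=0$ for $\mu\ge3$ and $\Phi\sim(3-\mu)^2/(2I)$ as $\mu\uparrow3$. From $\int_0^\infty x^4\sinh^{-4}x\,dx=2[\zeta(2)-\zeta(4)]$ we obtain $I=\frac25(15-\pi^2)$. This proves the first relation. ∎

## Appendix F: Lyapunov spectra for infinite coupling

**Convergence of the inputs.** As $g\to\infty$, $\phi(\sigma z)\to\operatorname{sign}z$ in $L^2$. Hence $C_\phi\to\frac2\pi\arcsin$ uniformly on $[0,1]$, and

$$q\to q_\infty,\qquad m^2\to\frac2{\pi q_\infty}<1 .$$

So $\kappa$ stays away from zero and $\tilde\kappa$ stays bounded. Separating variables in Eq. (A1) and using dominated convergence shows that $c(t)$ converges pointwise to the solution in Sec. VI.

Let $y_g=h/g$. The process $y_g+y_g'$ has covariance $C_\phi(c(t))\le\mathrm{sech}\,\kappa t$. Its spectral density therefore converges pointwise. The total mass converges too, so the density converges in $L^1$. Construct all these processes from a single white noise, using the square roots of their spectral densities. They are then jointly stationary, and $y_g+y_g'\to y+y'$ in mean square.

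The function $\phi(\sigma\,\cdot)$ is an average of shifted sign functions. Two standard Gaussians with correlation $c$ lie on opposite sides of a given level with probability $O(\sqrt{1-c})$, uniformly in the level. By Jensen's inequality and Eq. (A2),

$$C_\phi(1)-C_\phi(c(t))=O\big(\sqrt{1-c(t)}\big)=O(|t|),$$

uniformly for large $g$. Kolmogorov's tightness criterion now gives $y_g\to y$ in probability, in $C^1$ on compact intervals.

**Convergence of the gains.** Almost surely $y$ has only simple zeros, by Bulinskaya's lemma [13]. Away from them, $d=g\,\mathrm{sech}^2(gy_g)$ is exponentially small. Near each of them, change variables from $t$ to $gy_g(t)$. This shows that $\int\chi\,d(t)\,dt\to\int\chi\,d\xi$ in probability, for every continuous $\chi\ge0$ of compact support.

The Kac–Rice formula [13] gives, for nonnegative $\varphi$,

$$\mathbb E\sum_{t_k\in[0,1]}\varphi(y'(t_k))=\frac{\mathbb E[\,|y'|\,\varphi(y')\,]}{\sqrt{2\pi q_\infty}}. \tag{F1}$$

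So $\xi$ has intensity $2/\sqrt{2\pi q_\infty}$, which equals the limit of $m$. By Scheffé's lemma the convergence holds in mean. The Lemma of Appendix B then gives $V(a)\to V_\xi(a)$ for every $a>0$.

The functions $\Psi$ are 1-Lipschitz and obey $\Psi(\lambda)=\Psi(-2-\lambda)-1-\lambda$. By Eq. (B2), they are at most $1/[16(1+\lambda)]$ for $\lambda>-1$. They therefore converge uniformly on $\mathbb R$, and $\nu_g$ converges to a symmetric law $\nu_\infty$ with $H_\infty<\infty$.

**Positivity.** Fix a bounded $\rho\ne0$ of compact support. Keeping only the diagonal terms of $\mathcal TX_\rho^2$ and using Eq. (F1),

$$\mathcal TX_\rho^2\ge r(0)^2\,\mathbb E\sum_{t_k\in[0,1]}\frac4{y'(t_k)^2}=\frac{4\,r(0)^2}{\sqrt{2\pi q_\infty}}\;\mathbb E\frac1{|y'|}=\infty .$$

By monotone convergence, $\mathcal G(s\rho)/s^2\to\infty$ as $s\downarrow0$. Thus $V_\xi(a)>0$ for every $a$. The support of $\nu_\infty$ is therefore unbounded, and $H_\infty>0$.

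Uniform convergence of $\Psi$ and $H_\infty>0$ give $D_g\to D_\infty$ in Eq. (4). The bound $\Psi(\lambda)\ge\max\{H_\infty,|\lambda|-1\}$ for $\lambda<0$ gives $D_\infty>0$, and $D_\infty\le1$ follows by letting $\lambda\to-\infty$. ∎

## References

[1] H. Sompolinsky, A. Crisanti and H. J. Sommers, Chaos in random neural networks, Phys. Rev. Lett. **61**, 259 (1988).

[2] R. Engelken, F. Wolf and L. F. Abbott, Lyapunov spectra of chaotic recurrent neural networks, arXiv:2006.02427; Phys. Rev. Research **5**, 043044 (2023).

[3] D. G. Clark, Lyapunov spectrum of random neural networks, arXiv:2610.12426 (2026).

[4] H. A. Wang and W. P. Dai, Full Lyapunov spectra of random neural networks, Part I: Finite-time and asymptotic theory, arXiv:2610.14922 (2026).

[5] A. Crisanti and H. Sompolinsky, Path integral approach to random neural networks, Phys. Rev. E **98**, 062120 (2018).

[6] C. Deninger, Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents, J. Reine Angew. Math. **651**, 165 (2011).

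[7] G. Yang, Tensor Programs III: Neural matrix laws, arXiv:2009.10685 (2020).

[8] D. G. Clark, L. F. Abbott and A. Litwin-Kumar, Dimension of activity in random neural networks, Phys. Rev. Lett. **131**, 118401 (2023).

[9] T. Fack and H. Kosaki, Generalized s-numbers of τ-measurable operators, Pacific J. Math. **123**, 269 (1986); D. Petz, Jensen's inequality for positive contractions on operator algebras, Proc. Amer. Math. Soc. **99**, 273 (1987); B. Fuglede and R. V. Kadison, Determinant theory in finite factors, Ann. Math. **55**, 520 (1952).

[10] J. A. Mingo and R. Speicher, *Free Probability and Random Matrices* (Springer, 2017).

[11] J. W. Helton, R. Rashid Far and R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, Int. Math. Res. Not. **2007**, rnm086.

[12] D. Ruelle, An inequality for the entropy of differentiable maps, Bol. Soc. Brasil. Mat. **9**, 83 (1978).

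[13] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).
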